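\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Multifractal divergence of Fourier series: a short proof]{Multifractal divergence of Fourier series:\\ a short proof of genericity and prevalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\dimh}{\dim_{\mathcal H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Bayart and Heurteaux: for $f$ in a residual and prevalent subset of $L^p(\TT)$, $1\le p<+\infty$, and for all $\beta\in[0,1/p]$, the points where the Fourier series of $f$ has divergence index $\beta$ form a set of Hausdorff dimension $1-\beta p$. Both kinds of genericity come from a single nonnegative function. The method also gives their theorems on $\mathcal C(\TT)$.
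\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proofs of the theorems of \cite{BH14} on the growth of the Fourier partial sums $S_nf$ of a typical complex function $f$ on $\TT=\RR/\ZZ$. For $f\in L^1(\TT)$, set
$$\gamma_f(x)=\limsup_{n\to+\infty}\frac{\log|S_nf(x)|}{\log n},\qquad
E(\beta,f)=\{x\in\TT;\ \gamma_f(x)=\beta\}.$$
The number $\max(\gamma_f(x),0)$ is the \emph{divergence index} of $f$ at $x$. We write $\mathcal H^s$ for the $s$-dimensional Hausdorff measure ($\mathcal H^0$ is the counting measure) and $\dimh$ for the Hausdorff dimension.

The word ``typical'' has two usual meanings in a Banach space $X$. A subset of $X$ is \emph{residual} if it contains a dense $G_\delta$-set. It is \emph{prevalent} \cite{Chr72,HSY} if its complement lies in a Borel set all of whose translates are null for one and the same compactly supported probability measure. We shall work with a property which implies both.

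\begin{definition}
A vector $g\in X$ is a \emph{generic direction} for $Y\subset X$ if $Y$ contains a $G_\delta$-set $G$ such that, for every $f\in X$, one has $f+tg\in G$ for Lebesgue almost every $t\in\RR$.
\end{definition}

Such a set $G$ is dense, since $t$ can be taken arbitrarily small. Moreover, the image of the Lebesgue measure on $[0,1]$ by $t\mapsto tg$ vanishes on every translate of $X\setminus G$. So $Y$ is residual and prevalent.

\medskip

For $f\in L^p(\TT)$ and $1<p<+\infty$, the bound $\dimh E(\beta,f)\le1-\beta p$ is due to Aubry \cite{Aub06}, who derived it from the Carleson--Hunt theorem. Bayart and Heurteaux showed in \cite{BH12} that equality holds for all $\beta$ on a residual set. In \cite[Theorems 1.4 and 1.6]{BH14} they added the case $p=1$ and prevalence. These results are gathered in the first assertion below. The second assertion is a by-product of our proof.

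\begin{theorem}\label{THMLP}
Let $1\le p<+\infty$. The set of functions $f\in L^p(\TT)$ such that
$$\dimh E(\beta,f)=1-\beta p\quad\text{for all }\beta\in[0,1/p]$$
is residual and prevalent. In fact, it has a generic direction.
\end{theorem}

If the level sets are defined with the divergence index instead of $\gamma_f$, only $E(0,f)$ changes, and it can only grow. The theorem therefore covers both conventions.

A general framework for residual results of this type was later set up in \cite{BH19}. It applies to Poisson integrals and to Haar expansions, but Fourier series are left outside it and treated separately, because the Dirichlet kernel changes sign. Wavelet analogues, including prevalence, are in \cite{EJ,Bay}. Our simplifications answer three questions raised by the proofs of \cite{BH14}.

\medskip
{\bf Question 1: what is needed for the upper bound?} The proof of \cite{BH14}, modelled on Aubry's, combines a maximal inequality, a Vitali covering and a localization lemma. That lemma rests on Nikolsky's inequality and on a cut-off function whose Fourier transform decays almost exponentially. In Section \ref{SECUPPER} we replace all this by one observation: the usual majorant of the Dirichlet kernels of order at most $N$, which already appears in \cite[Lemma 2.1]{BH14}, is essentially constant at scale $1/N$. This plays the part that Harnack's inequality plays for Poisson integrals in \cite[Section 3.1]{BH19}. A standard count of dyadic intervals then gives the bound for all $p\ge1$ at once.

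\medskip
{\bf Question 2: is one saturating function enough?} In \cite{BH12,BH14}, residuality and prevalence have separate proofs. Both use polynomials with disjoint spectra and the mass transference principle of \cite{BV06}, and prevalence is tested on subspaces of unbounded dimension. In Section \ref{SECLOWER} we use two remarks instead.

First, the partial sums must be large if their averages, the Fej\'er sums, are large. So only a positive kernel is involved, and a sum of normalized indicator functions will do, as it does for the Poisson kernel in \cite{BH19}. Second, the uncountably many exponents $\beta$ can be served by Cantor sets which take only $O(j^2)$ different shapes at scale $2^{-j}$. This is so few that a single real parameter $t$ can deal with all of them.

\medskip
{\bf Question 3: does the method apply to $\mathcal C(\TT)$?} It does. In Section \ref{SECCT} we prove the following statement, which contains \cite[Theorems 1.7 and 1.8]{BH14}.

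\begin{theorem}\label{THMCT}
Let $\delta_n>0$ tend to $0$. The set of functions $f\in\mathcal C(\TT)$ such that
$$\dimh\left\{x\in\TT;\ \limsup_{n\to+\infty}\frac{|S_nf(x)|}{\delta_n\log n}=+\infty\right\}=1$$
is residual and prevalent. In fact, it has a generic direction.
\end{theorem}

The original proof relies on a quantitative form of a holomorphic construction of Kahane and Katznelson \cite{KK66}. We only need dilates of Fej\'er's classical polynomials.

\medskip

No result of the articles quoted above is used in the proofs.

\section{The size of the divergence sets in $L^p(\TT)$}\label{SECUPPER}

Let us fix some notation. For $t\in\TT$, $|t|$ is the distance from $t$ to $0$, and $e_n(t)=e^{2\pi int}$. The Lebesgue measure of $K\subset\TT$ is $|K|$. The dyadic intervals of generation $j$ are the intervals $[l2^{-j},(l+1)2^{-j})$, $0\le l<2^j$. We have $S_nf=D_n*f$ and $\sigma_Nf:=\frac1N\sum_{n=0}^{N-1}S_nf=F_N*f$, where
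$$D_n(t)=\frac{\sin((2n+1)\pi t)}{\sin(\pi t)},\qquad
F_N(t)=\frac1N\left(\frac{\sin(N\pi t)}{\sin(\pi t)}\right)^2.$$

\begin{proposition}\label{PROPUPPER}
Let $1\le p<+\infty$, $f\in L^p(\TT)$ and $\beta\in[0,1/p]$. Then
$$\mathcal H^{1-\beta p}\big(\{\gamma_f>\beta\}\big)=0.$$
\end{proposition}

\begin{proof}
Let $j\ge1$, $N=2^j$ and $H_N(t)=N/(1+N|t|)$, so that $\|H_N\|_1=2\log(1+N/2)\le2j$. For $n\le N$ we have $|D_n(t)|\le\min(3N,1/(2|t|))\le4H_N(t)$. Moreover, $H_N(t)\le2H_N(u)$ when $|t-u|\le1/N$. Hence
\begin{equation}\label{EQLOCAL}
\max_{n\le N}|S_nf(x)|\le8\,(H_N*|f|)(y)\quad\text{whenever }|x-y|\le1/N.
\end{equation}

Fix $b>\beta$. Let $\mathcal B_j$ be the family of dyadic intervals of generation $j$ which contain a point $x$ with $\max_{n\le N}|S_nf(x)|>2^{jb}$. By (\ref{EQLOCAL}), the function $8H_N*|f|$ exceeds $2^{jb}$ on the whole of each of these intervals. By Young's inequality, its $L^p$-norm is at most $16j\|f\|_p$. Thus
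$$\#\mathcal B_j\cdot2^{-j}\,2^{jbp}\le(16j\|f\|_p)^p,$$
and consequently
$$\sum_{j\ge1}\sum_{I\in\mathcal B_j}|I|^{1-\beta p}\le\sum_{j\ge1}(16j\|f\|_p)^p\,2^{-j(b-\beta)p}<+\infty.$$
If $\gamma_f(x)>b$, then $|S_nf(x)|>(2n)^b$ for infinitely many $n$. Taking $2^{j-1}<n\le2^j$, we see that $x$ is covered by $\mathcal B_j$ for infinitely many $j$. Since the tails of the above series tend to $0$, we get $\mathcal H^{1-\beta p}(\{\gamma_f>b\})=0$. It remains to let $b$ decrease to $\beta$ along a sequence.
\end{proof}

\section{Residuality and prevalence of the multifractal spectrum}\label{SECLOWER}

\subsection{Strategy}
Both theorems come from the next lemma, which transfers a lower bound from one function $g$ to a typical function $f$. It is in the spirit of the classical category theorem of Saks \cite{Saks}. The idea of subtracting two bad values of the parameter is taken from \cite[Proposition 3.3]{BH14}. The gain comes from asking for a lower bound on one third of the mass of a few measures, rather than at every point of a set.

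\begin{lemma}\label{LEMLINE}
Let $X$ be a Banach space and $g\in X$. For each large integer $j$, let $T_j:X\to\mathcal C(\TT)$ be a bounded linear map, let $\veps_j>0$, and let $\mathcal M_j$ be a finite set of Borel probability measures on $\TT$, each carried by $\{T_jg\ne0\}$. Assume that $\veps_j\,\#\mathcal M_j\to0$. Let $G$ be the set of $f\in X$ such that, for infinitely many $j$,
\begin{equation}\label{EQTHIRD}
\mu\big(\{|T_jf|>\veps_j|T_jg|\}\big)>1/3\quad\text{for all }\mu\in\mathcal M_j.
\end{equation}
Then $g$ is a generic direction for $G$.
\end{lemma}

\begin{proof}
By Fatou's lemma, the left-hand side of (\ref{EQTHIRD}) is lower semicontinuous in $f$. So (\ref{EQTHIRD}) defines an open set $U_j$, and $G=\bigcap_k\bigcup_{j\ge k}U_j$ is a $G_\delta$-set.

Fix $f\in X$, and suppose that the inequality in (\ref{EQTHIRD}) fails for both $f+tg$ and $f+t'g$, with the same $\mu\in\mathcal M_j$. Two sets of measure at least $2/3$ meet in a set of positive measure. Hence there is a point $x$ with $T_jg(x)\neq0$ and
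$$|T_jf(x)+tT_jg(x)|\le\veps_j|T_jg(x)|,\qquad|T_jf(x)+t'T_jg(x)|\le\veps_j|T_jg(x)|.$$
This forces $|t-t'|\le2\veps_j$. The set $N_j=\{t\in\RR;\ f+tg\notin U_j\}$ therefore has Lebesgue measure at most $2\veps_j\,\#\mathcal M_j$, which tends to $0$. It follows that $\{t;\ f+tg\notin G\}=\bigcup_k\bigcap_{j\ge k}N_j$ is negligible.
\end{proof}

We shall combine this lemma with the following elementary fact, valid for any probability measure $\mu$:
\begin{equation}\label{EQLIMSUP}
\mu(B_j)>1/3\text{ for infinitely many }j\quad\Longrightarrow\quad\mu\big(\limsup_jB_j\big)\ge1/3.
\end{equation}

\subsection{Measures with restricted digits}
Our measures are textbook examples (see \cite[Chapter 1]{BP}). Let $(\xi_k)_{k\ge1}$ be independent random variables, uniformly distributed on $\{0,1\}$. Given a finite or infinite set $A$ of positive integers, we write $A[j]=A\cap[1,j]$ and we denote by $\mu_A$ the law on $\TT$ of
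$$Z_A=\sum_{k\in A}\xi_k2^{-k}.$$
Almost surely, $0\le Z_A-Z_{A[j]}<2^{-j}$. So $\mu_A$ is carried by $2^{\#A[j]}$ dyadic intervals of generation $j$, each of mass $2^{-\#A[j]}$. We call their union $K_j(A)$. For a given $j$, it depends only on $A[j]$.

\begin{lemma}\label{LEMMASS}
Let $s\in[0,1]$ and assume that $\#A[j]\ge sj-c$ for some constant $c\ge0$ and all $j$. Then $\mu_A(E)\le2^{c+2}\,\mathcal H^s(E)$ for every Borel set $E\subset\TT$.
\end{lemma}

\begin{proof}
An interval $I$ with $2^{-j-1}<|I|\le2^{-j}$ meets at most two dyadic intervals of generation $j$. Hence $\mu_A(I)\le2\cdot2^{c-sj}\le2^{c+2}|I|^s$. We sum this inequality over a covering of $E$.
\end{proof}

For $\theta\in[0,1]$, we consider the Beatty set
$$A_\theta=\big\{k\ge1;\ \lfloor k\theta\rfloor>\lfloor(k-1)\theta\rfloor\big\}.$$
We have $\#A_\theta[j]=\lfloor j\theta\rfloor$, so that Lemma \ref{LEMMASS} applies with $s=\theta$ and $c=1$. When $\theta$ increases from $0$ to $1$, the set $A_\theta[j]$ can change only when $\theta$ reaches a fraction $l/k$ with $1\le l\le k\le j$. Therefore
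\begin{equation}\label{EQFEW}
\#\big\{A_\theta[j];\ \theta\in[0,1]\big\}\le1+\frac{j(j+1)}2\le2j^2.
\end{equation}

\subsection{The construction of a nonnegative saturating function}
Fix $p\in[1,+\infty)$.

\begin{lemma}\label{LEMSAT}
There exists $g\in L^p(\TT)$ such that, for all $\theta\in[0,1]$ and all $j\ge1$,
$$\sigma_{2^j}g\ge\frac1{5j^4}\,2^{j(1-\theta)/p}\quad\text{on }K_j(A_\theta).$$
\end{lemma}

\begin{proof}
By (\ref{EQFEW}), the family $\mathcal K_j=\{K_j(A_\theta);\ \theta\in[0,1]\}$ has at most $2j^2$ elements. Hence the series
$$g=\sum_{j\ge1}\frac1{j^4}\sum_{K\in\mathcal K_j}|K|^{-1/p}\,\mathbf 1_K$$
converges absolutely in $L^p(\TT)$. Let $N=2^j$ and $x\in K=K_j(A_\theta)$. The kernel $F_N$ is nonnegative, and $F_N(t)\ge4N/\pi^2$ for $|t|\le1/(2N)$. Since $K$ contains an interval of length $1/(2N)$ with endpoint $x$, we get $\sigma_N\mathbf 1_K(x)\ge2/\pi^2\ge1/5$. All the other terms of $g$ make a nonnegative contribution to $\sigma_Ng(x)$. Finally, $|K|=2^{\lfloor j\theta\rfloor-j}\le2^{-j(1-\theta)}$.
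\end{proof}

\subsection{All the divergence indices at once}

\begin{proof}[Proof of Theorem \ref{THMLP}]
We apply Lemma \ref{LEMLINE} in $L^p(\TT)$ to the function $g$ of Lemma \ref{LEMSAT}, with
$$T_j=\sigma_{2^j},\qquad\veps_j=5j^{-3},\qquad\mathcal M_j=\big\{\mu_{A_\theta[3j]};\ \theta\in[0,1]\big\}.$$
The hypotheses hold: $\#\mathcal M_j\le18j^2$ by (\ref{EQFEW}), and $\mu_{A_\theta[3j]}$ is carried by $K_j(A_\theta)$, where $T_jg>0$. Let $G$ be the resulting set. We take any $f\in G$ and any $\beta\in[0,1/p]$, and we put $\theta=1-\beta p$ and $A=A_\theta$. We must show that $\dimh E(\beta,f)=\theta$.

By (\ref{EQTHIRD}) and Lemma \ref{LEMSAT}, there are infinitely many $j$ for which
$$\big|\sigma_{2^j}f(Z_{A[3j]})\big|>j^{-7}2^{j\beta}$$
holds with probability greater than $1/3$. Termwise differentiation gives $\|(\sigma_Nf)'\|_\infty\le2\pi N^2\|f\|_1$. Since $|Z_A-Z_{A[3j]}|\le2^{-3j}$, replacing $Z_{A[3j]}$ by $Z_A$ changes the left-hand side by at most $2\pi2^{-j}\|f\|_1=o(j^{-7})$. By (\ref{EQLIMSUP}), the set of points $x$ such that
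$$|\sigma_{2^j}f(x)|>\tfrac12\,j^{-7}2^{j\beta}\quad\text{for infinitely many }j$$
has $\mu_A$-measure at least $1/3$. Each such point satisfies $\gamma_f(x)\ge\beta$. Otherwise we would have $S_nf(x)=O(n^b)$ for some $b\in(-1,\beta)$, and averaging would give $\sigma_Nf(x)=O(N^b)$.

As in \cite{BH12}, the upper bound now isolates the level set. Proposition \ref{PROPUPPER} and Lemma \ref{LEMMASS} give $\mu_A(\{\gamma_f>\beta\})=0$, whence $\mu_A(E(\beta,f))\ge1/3$. By Lemma \ref{LEMMASS} again, $\mathcal H^\theta(E(\beta,f))>0$. So $E(\beta,f)$ is nonempty and has dimension at least $\theta$.

The reverse inequality is trivial if $\beta=0$. If $\beta>0$ and $0\le b<\beta$, then $E(\beta,f)\subset\{\gamma_f>b\}$, and Proposition \ref{PROPUPPER} gives $\dimh E(\beta,f)\le1-bp$. We conclude by letting $b$ tend to $\beta$.
\end{proof}

\section{Almost logarithmic divergence for continuous functions}\label{SECCT}

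We use the classical fact that the polynomials
$$Q_m(x)=\sum_{r=1}^m\frac{\sin(2\pi rx)}r$$
satisfy $\|Q_m\|_\infty\le B$ for an absolute constant $B$. Modulating and dilating them is Fej\'er's way of producing divergent Fourier series (see \cite[Chapter VIII, \S1]{Zyg}). We take dilations so strong that the divergence only requires a set of binary digits of density zero to vanish.

\begin{lemma}\label{LEMCT}
Let $\delta_n>0$ tend to $0$. There exist $g\in\mathcal C(\TT)$, an increasing sequence of integers $(n_j)$ and a set $A$ of positive integers with $\#A[n]/n\to1$ such that, for all large $j$,
$$|S_{n_j}g|\ge\frac{j^2}{15}\,\delta_{n_j}\log n_j\qquad\mu_A\text{-almost everywhere.}$$
\end{lemma}

\begin{proof}
We set
$$m_j=2^{l_j},\qquad k_j=2^{jl_j},\qquad n_j=2k_jm_j,$$
where the positive integers $l_j$ are chosen inductively so that $l_{j+1}\ge2l_j$ and $\delta_{n_j}\le j^{-5}$. In particular, $l_j\ge2^{j-1}\ge j$.

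Let $A$ be the set of positive integers which lie in none of the intervals $(jl_j,\,jl_j+l_j+3]$. If $jl_j<n\le(j+1)l_{j+1}$, then
$$n-\#A[n]\le\sum_{q\le j}(l_q+3)\le5l_j\le5n/j,$$
so that $\#A[n]/n\to1$.

Next, define the continuous function
$$g=\sum_{j\ge1}\frac1{j^2}P_j,\qquad\text{where }P_j(x)=e_{n_j}(x)\,Q_{m_j}(k_jx).$$
The spectrum of $P_j$ lies in $[n_j/2,3n_j/2]$, and $n_{j+1}\ge4n_j$. Hence
$$S_{n_j}g=\sum_{q<j}\frac1{q^2}P_q+\frac1{j^2}S_{n_j}P_j,$$
and the sum over $q<j$ is bounded by $2B$. By the choice of $A$, for $\mu_A$-almost every $x$ the fractional part of $k_jx$ is at most $2^{-l_j-3}=1/(8m_j)$. Then $\cos(2\pi rk_jx)\ge1/2$ for $1\le r\le m_j$, and
$$|S_{n_j}P_j(x)|=\frac12\left|\sum_{r=1}^{m_j}\frac{e^{-2\pi irk_jx}}r\right|\ge\frac14\log m_j.$$
Now $j^{-2}\log m_j\to+\infty$ and $\log n_j\le3j\log m_j$. So, for large $j$,
$$|S_{n_j}g(x)|\ge\frac{\log m_j}{4j^2}-2B\ge\frac{\log m_j}{5j^2}\ge\frac{\log n_j}{15j^3}.$$
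The lemma follows since $\delta_{n_j}\le j^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMCT}]
Take $g$, $(n_j)$ and $A$ from Lemma \ref{LEMCT}. We apply Lemma \ref{LEMLINE} in $\mathcal C(\TT)$ with $T_j=S_{n_j}$, $\veps_j=15/j$ and $\mathcal M_j=\{\mu_A\}$. Let $f$ belong to the resulting set $G$. By (\ref{EQTHIRD}) and (\ref{EQLIMSUP}), the set
$$E=\big\{x\in\TT;\ |S_{n_j}f(x)|>j\,\delta_{n_j}\log n_j\text{ for infinitely many }j\big\}$$
satisfies $\mu_A(E)\ge1/3$. Since $\#A[n]/n\to1$, Lemma \ref{LEMMASS} applies with every $s<1$, and therefore $\dimh E=1$. At each point of $E$, the upper limit in Theorem \ref{THMCT} is infinite.
\end{proof}

\begin{rem}
On the way to prevalence, \cite[Corollary 3.4]{BH14} bounds the divergence index from below at \emph{every} point which is well approximable by dyadic numbers. Our argument bypasses this intermediate statement and does not recover it.
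\end{rem}

\end{document}
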